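\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\WN}{\mathrm{WN}}
\DeclareMathOperator{\aff}{aff}

\title{Tverberg Points and Winding Numbers,\\ One Point at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sch\"oneborn and Ziegler proved that, for each number $q$ of parts, the
Topological Tverberg Theorem is equivalent to their Winding Number
Conjecture on maps from the $(d-1)$-skeleton of a simplex to~$\R^d$.

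We give a short proof that treats all dimensions alike. In place of one
extension of the given map that is suitable at all points, we use a path
of extensions, with one suitable member for each of finitely many points.
The parameter of the path becomes an extra coordinate, and an explicit
formula gives the map to which the Topological Tverberg Theorem is applied.
\end{abstract}

\section{Introduction}

Tverberg's theorem \cite{Tv} says that under an affine map from a simplex
of dimension $(d+1)(q-1)$ to~$\R^d$, some point is covered by $q$ pairwise
disjoint faces. This note compares two continuous versions of that
statement.

Throughout, $d\ge1$ and $q\ge2$ are integers, maps are continuous, and
faces are nonempty. We write $\Delta_n$ for the $n$-simplex, and put
\[
\Delta:=\Delta_{(d+1)(q-1)},\qquad K:=\text{the $(d-1)$-skeleton of }\Delta .
\]
An \emph{extension} of a map $f:K\to\R^d$ is a map $g:\Delta\to\R^d$ with
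$g|_K=f$.

\subsection{The Topological Tverberg Theorem}

\begin{definition}[Tverberg partitions and points]
Let $g:\Delta\to\R^d$ be a map. If $\sigma_1,\dots,\sigma_q$ are disjoint
faces and $p\in g(\sigma_1)\cap\dots\cap g(\sigma_q)$, then
$\{\sigma_1,\dots,\sigma_q\}$ is a \emph{Tverberg partition} and $p$ is a
\emph{Tverberg point} for~$g$.
\end{definition}

\begin{conjecture}[``Topological Tverberg Theorem'', $\TT(d,q)$]
Each map $\Delta\to\R^d$ has a Tverberg partition.
\end{conjecture}

This is true if $q$ is a prime, by B\'ar\'any, Shlosman and Sz\H{u}cs
\cite{BSS}, or a prime power, by \"Ozaydin \cite{Oz} and Volovikov
\cite{Vo}. For all other $q$ it fails in high dimensions, as Frick
\cite{Fr} deduced from work of \"Ozaydin and of Mabillard and Wagner
\cite{MW}. The survey \cite{Sk1} gives the history, including the part
played by Gromov \cite{Gr}. None of these results is used below.

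\subsection{The Winding Number Conjecture}

Let $f:K\to\R^d$ be a map, $\sigma$ a $d$-face of $\Delta$, and
$p\notin f(\partial\sigma)$. The \emph{winding number} of
$f|_{\partial\sigma}$ around $p$ is its class in
$\widetilde H_{d-1}(\R^d\setminus\{p\})\cong\Z$. We only ask whether it
vanishes, so orientations play no role. For $d=1$ it vanishes exactly when
both ends of $\sigma$ are mapped to the same side of~$p$.

\begin{definition}[Winding partitions and points]
For a face $\sigma$ of dimension at most $d$, set
\[
W_f(\sigma):=
\begin{cases}
f(\sigma)&\text{if }\dim\sigma<d,\\
f(\partial\sigma)\cup\{p: f|_{\partial\sigma}
   \text{ has nonzero winding number around }p\}&\text{if }\dim\sigma=d.
\end{cases}
\]
If $\sigma_1,\dots,\sigma_q$ are disjoint faces of dimension at most $d$
and $p\in W_f(\sigma_1)\cap\dots\cap W_f(\sigma_q)$, then
$\{\sigma_1,\dots,\sigma_q\}$ is a \emph{winding partition} and $p$ is a
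\emph{winding point} for~$f$.
\end{definition}

\begin{conjecture}[Winding Number Conjecture \cite{SZ}, $\WN(d,q)$]
Each map $K\to\R^d$ has a winding partition.
\end{conjecture}

\begin{example}
For $d=2$ the complex $K$ is the complete graph on $3q-2$ vertices. In a
drawing in general position, a winding point is a vertex encircled by
$q-1$ triangles or a crossing of two edges encircled by $q-2$ triangles,
where no vertex is used twice. So there are only finitely many candidates
for a winding point.
\end{example}

We reprove the main theorem of Sch\"oneborn and Ziegler
\cite[Theorem~1.12]{SZ}; see also \cite{Sc}.

\begin{theorem}[Sch\"oneborn and Ziegler]\label{thm:main}
For all $d\ge1$ and $q\ge2$,
\[
\TT(d+1,q)\ \Longrightarrow\ \WN(d,q)\ \Longrightarrow\ \TT(d,q).
\]
Hence, for fixed $q$, the Winding Number Conjecture holds in all dimensions
if and only if the Topological Tverberg Theorem does.
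\end{theorem}

The proof occupies Sections~\ref{sec:finite} and~\ref{sec:skeleton}.
Section~\ref{sec:number} recovers the further result of \cite{SZ} that for
$d\ge3$ the equivalence holds in each dimension separately, and preserves
the least number of partitions.

\begin{remark}
The idea is as follows. After a perturbation of $f$, the Tverberg points of
\emph{all} its extensions lie in one finite set $\{p_1,\dots,p_n\}$. For
each $j$ there is an extension $g_j$ for which $p_j$ can be a Tverberg
point only if it is a winding point for~$f$. We join $g_1,\dots,g_n$ by a
path, and use one more dimension to show that some $p_j$ is a Tverberg
point for its own~$g_j$.
\end{remark}

\subsection{What is simpler, and what is borrowed?}

The only earlier proof known to us is that of \cite{Sc,SZ}, to which the
later account \cite[Sect.~2.3]{Sk2} also refers. It first reduces the
problem to the $d$-skeleton. For $d\ge3$ it then chooses a triangulation of
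$\R^d$ for every face, in mutual general position for disjoint faces, and
builds a single extension adapted to these, using $\pi_{d-1}$ of a wedge of
spheres. That step fails in the plane, where a commutator of loops around
two punctures has zero winding numbers but cannot be contracted. So the
case $d=2$ needs a further argument, which derives $\WN(d,q)$ from
$\WN(d+1,q)$ by comparing winding numbers in two dimensions.

Our proof of Theorem~\ref{thm:main} never removes more than one point from
$\R^d$. It needs no reduction to the $d$-skeleton, no triangulations or
subdivisions, no wedges of spheres, and no separate planar case. Besides
the theorems of Tietze and Weierstrass, it quotes only the transversality
theorem and Hopf's degree theorem.

The easy implication, the statement of Lemma~\ref{lem:stable}, and the use
of general position together with the count~\eqref{eq:count} come
from~\cite{SZ}. Adding one dimension and $q-1$ vertices is an idea of
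de~Longueville \cite[Prop.~2.5]{dL}. The two pigeonhole observations in the
proof of Proposition~\ref{prop:path} occur in \cite[Prop.~3.6]{SZ}, and
they are basic to the constraint method of Gromov \cite[2.9.c]{Gr} and of
Blagojevi\'c, Frick and Ziegler \cite[Sect.~4]{BFZ}. What we believe to be
new is Proposition~\ref{prop:path} itself, and its use to handle the points
separately.

\section{Reduction to finitely many points}\label{sec:finite}

In this section we show that it is enough to prove $\WN(d,q)$ for the
following maps.

\begin{definition}[Generic maps]\label{def:generic}
A map $f:K\to\R^d$ is \emph{generic} if there is a finite set
$X\subset\R^d$ such that, for every extension of $f$, all Tverberg points
lie in $X$ and all Tverberg partitions consist of faces of dimension at
most~$d$.
\end{definition}

Disjoint faces $\sigma_1,\dots,\sigma_q$ of $\Delta$ have at most
$(d+1)(q-1)+1$ vertices in total, so
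\begin{equation}\label{eq:count}
\sum_{i=1}^q(d-\dim\sigma_i)\ \ge\ q(d+1)-(d+1)(q-1)-1\ =\ d.
\end{equation}
In particular, \emph{at least one of them lies in $K$}.

We use the transversality theorem \cite[Ch.~2, \S3]{GP} in this form. Let
$A$, $M$, $Y$ be smooth manifolds without boundary, $\Phi:A\times M\to Y$ a
smooth submersion, and $D\subseteq Y$ a submanifold of codimension~$r$.
Then for almost all $a\in A$ the set $\{x\in M:\Phi(a,x)\in D\}$ is a
submanifold of dimension $\dim M-r$, and is empty if this number is
negative.

\begin{lemma}\label{lem:dense}
Every map $f:K\to\R^d$ is a uniform limit of generic maps.
\end{lemma}

\begin{proof}
Place $\Delta$ in $\R^N$, where $N=\dim\Delta$, and approximate $f$ by a
polynomial map $P:\R^N\to\R^d$. Let $A$ be the vector space of affine maps
$\R^N\to\R^d$. We show that $(P+a)|_K$ is generic for almost all $a\in A$,
and hence for arbitrarily small~$a$.

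Given disjoint faces $\sigma_1,\dots,\sigma_k$ of $K$, with $k\ge1$, put
$c:=\sum_{i\le k}(d-\dim\sigma_i)$ and consider
\[
A\times\aff\sigma_1\times\dots\times\aff\sigma_k\ \longrightarrow\ (\R^d)^k,
\qquad (a,x_1,\dots,x_k)\ \longmapsto\ \big(P(x_i)+a(x_i)\big)_{i\le k}.
\]
This is a submersion, since an affine map can be given any constant value
on each of the affine hulls $\aff\sigma_i$ independently. The diagonal of
$(\R^d)^k$ has codimension $(k-1)d$. So for almost all $a$, writing
$h=P+a$, the solutions of $h(x_1)=\dots=h(x_k)$ form a closed subset of
$\prod\aff\sigma_i$ that is a manifold of dimension
$\sum\dim\sigma_i-(k-1)d=d-c$. As $\prod\sigma_i$ is compact,
\begin{equation}\label{eq:generic}
h(\sigma_1)\cap\dots\cap h(\sigma_k)
\quad\text{is empty if $c>d$, and finite if $c=d$.}
\end{equation}
For almost all $a$ this holds for all of the finitely many families
$\sigma_1,\dots,\sigma_k$ at once. Fix such an $a$, and let $X$ be the
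union of the sets in \eqref{eq:generic} with $c=d$.

Now let $\sigma_1,\dots,\sigma_q$ be a Tverberg partition, with Tverberg
point $p$, for any extension of $h|_K$. Number the faces so that those in
$K$ are $\sigma_1,\dots,\sigma_k$. Then
$p\in h(\sigma_1)\cap\dots\cap h(\sigma_k)$, so \eqref{eq:generic} and
\eqref{eq:count} give
\[
d\ \ge\ c\ \ge\ d+\sum_{i>k}(\dim\sigma_i-d).
\]
No term of the sum is negative. Hence $\dim\sigma_i=d$ for all $i>k$, and
$c=d$, so that $p\in X$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $f_k:K\to\R^d$ converge uniformly to $f$. For all large $k$, the
winding partitions for $f_k$ are among those for~$f$.
\end{lemma}

\begin{proof}
Otherwise, after passing to a subsequence, one set $S$ of faces is a
winding partition for every $f_k$ but not for~$f$. Choose winding points
$p_k$ for it. They are bounded, since some face of $S$ lies in $K$, so we
may assume that $p_k\to p$. Take $\sigma\in S$ with $p\notin W_f(\sigma)$.
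Then $f-p$ has no zero on the compact set $\sigma\cap K$, and for large $k$
neither has the straight-line homotopy from $f-p$ to $f_k-p_k$. Such a
homotopy preserves the winding number around~$0$. Thus
$p_k\notin W_{f_k}(\sigma)$, a contradiction.
\end{proof}

\section{Reduction to the $(d-1)$-skeleton}\label{sec:skeleton}

We now relate the winding points of a map to the Tverberg points of its
extensions.

\subsection{One point}

Hopf's degree theorem \cite[Cor.~4.25]{Ha} says that a map from the
boundary of a $d$-simplex to $\R^d\setminus\{p\}\simeq S^{d-1}$ extends
over the simplex, still avoiding $p$, if and only if its winding number
around $p$ is zero. (For $d=1$ this is clear from the definition.)

\begin{lemma}\label{lem:hopf}
Let $f:K\to\R^d$ be a map, and let $\sigma$ range over the faces of
dimension at most~$d$.
\begin{enumerate}
\item[\rm(a)] Every extension $g$ of $f$ satisfies
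$W_f(\sigma)\subseteq g(\sigma)$ for all $\sigma$.
\item[\rm(b)] For each $p\in\R^d$ there is an extension $g$ of $f$ such
that, for all $\sigma$, if $p\in g(\sigma)$ then $p\in W_f(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\dim\sigma<d$ we have $g(\sigma)=W_f(\sigma)$ for every extension. For
$\dim\sigma=d$, Hopf's theorem says that $p\notin W_f(\sigma)$ if and only
if $f|_{\partial\sigma}$ extends to a map $\sigma\to\R^d\setminus\{p\}$.
This gives~(a). For~(b), choose such a map on each $d$-face with
$p\notin W_f(\sigma)$. These maps fit together, as distinct $d$-faces meet
only in~$K$. Extend over the rest of $\Delta$ by Tietze's theorem.
\end{proof}

\subsection{A path of extensions}

The next proposition is the main step. It involves neither winding numbers
nor genericity.

\begin{proposition}\label{prop:path}
Assume $\TT(d+1,q)$. Let $g_t$, $t\in[1,n]$, be a continuous family of
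extensions of a map $f:K\to\R^d$, and let $\varphi:\R^d\to[1,n]$ be a map.
Then for some $t\in[1,n]$ the map $g_t$ has a Tverberg point $p$ with
$\varphi(p)=t$.
\end{proposition}

\begin{proof}
Put $g_t:=t\,g_1$ for $0\le t<1$, and define a continuous function
$m:\Delta\to[1,n]$ by
\[
m(x)\ :=\ \max_{1\le u\le n}\varphi(g_u(x)).
\]
The simplex $\Delta_{(d+2)(q-1)}$ is the join $\Delta*\Delta_{q-2}$. Its
points are $sx+(1-s)z$ with $x\in\Delta$, $z\in\Delta_{q-2}$ and
$s\in[0,1]$. Define $F:\Delta_{(d+2)(q-1)}\to\R^d\times\R$ by
\[
F\big(sx+(1-s)z\big)\ :=\ \big(g_{s\,m(x)}(x),\ s\,m(x)\big).
\]
The right side is continuous in $(s,x)$, does not involve $z$, and is zero
for $s=0$. So $F$ is well defined and continuous.

By $\TT(d+1,q)$ there are disjoint faces $\tau_1,\dots,\tau_q$ and points
$s_ix_i+(1-s_i)z_i\in\tau_i$ that have the same image $(p,t)$ under~$F$.
That is,
\[
s_i\,m(x_i)=t\quad\text{and}\quad g_t(x_i)=p\qquad\text{for all }i.
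\]
Since $\Delta_{q-2}$ has only $q-1$ vertices, some $\tau_a$ lies
in~$\Delta$. Then $s_a=1$, so $t=m(x_a)\in[1,n]$. It follows that all $s_i$
are positive, and hence that $x_i\in\sigma_i:=\tau_i\cap\Delta$. Thus
$\sigma_1,\dots,\sigma_q$ is a Tverberg partition for $g_t$ with Tverberg
point~$p$.

By \eqref{eq:count}, some $\sigma_b$ lies in $K$. Then
$g_u(x_b)=f(x_b)=g_t(x_b)=p$ for all $u\in[1,n]$, so $m(x_b)=\varphi(p)$.
Altogether,
\[
\varphi(p)\ =\ \varphi(g_t(x_a))\ \le\ m(x_a)\ =\ t\ =\ s_b\,m(x_b)
\ \le\ \varphi(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:hopf}(a), a winding partition for the restriction of
$g:\Delta\to\R^d$ to $K$ is a Tverberg partition for~$g$. So $\WN(d,q)$
implies $\TT(d,q)$.

Now assume $\TT(d+1,q)$, and let $f:K\to\R^d$ be a map. By
Lemmas~\ref{lem:dense} and~\ref{lem:stable} we may assume that $f$ is
generic. Let $p_1,\dots,p_n$ be the distinct points of a set $X$ as in
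Definition~\ref{def:generic}, which we may take to be nonempty. Let $g_j$
be the extension that Lemma~\ref{lem:hopf}(b) provides for $p_j$, and
interpolate:
\[
g_t\ :=\ (j+1-t)\,g_j+(t-j)\,g_{j+1}\qquad\text{for }j\le t\le j+1.
\]
These are all extensions of $f$. Choose a map $\varphi:\R^d\to[1,n]$ with
$\varphi(p_j)=j$ for all~$j$.

Proposition~\ref{prop:path} yields a Tverberg partition
$\sigma_1,\dots,\sigma_q$ for some $g_t$, with a Tverberg point $p$ such
that $\varphi(p)=t$. As $f$ is generic, all $\sigma_i$ have dimension at
most $d$, and $p=p_j$ for some~$j$. Then $t=j$, so $p_j\in g_j(\sigma_i)$
for all~$i$. By the choice of $g_j$, this gives $p_j\in W_f(\sigma_i)$ for
all~$i$. Hence $\sigma_1,\dots,\sigma_q$ is a winding partition for~$f$.
\end{proof}

\section{The number of partitions for $d\ge3$}\label{sec:number}

The proof of Theorem~\ref{thm:main} is complete. For $d\ge3$, Sch\"oneborn
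and Ziegler also show that the extra dimension can be saved. Their
homotopy argument applies directly to the finite set $X$, so this
refinement needs no triangulations either.

\begin{proposition}[{\cite[Prop.~3.5 and Cor.~4.2]{SZ}}]
For $d\ge3$, the least number of Tverberg partitions of a map
$\Delta\to\R^d$ equals the least number of winding partitions of a map
$K\to\R^d$. In particular, $\TT(d,q)$ and $\WN(d,q)$ are equivalent.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hopf}(a), the first number is at least the second. By
Lemmas~\ref{lem:dense} and~\ref{lem:stable}, the second is attained by a
generic map $f$, with finite set~$X$.

Let $\sigma$ be a $d$-face, and put $Y:=X\setminus W_f(\sigma)$. The space
$\R^d\setminus Y$ is homotopy equivalent to a wedge of $(d-1)$-spheres, one
for each point of~$Y$. Since $d-1\ge2$, the Hurewicz theorem
\cite[Thm.~4.32]{Ha} gives
\[
\pi_{d-1}(\R^d\setminus Y)\ \cong\ H_{d-1}(\R^d\setminus Y)\ \cong\ \Z^Y,
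\]
where the coordinates are the winding numbers around the points of~$Y$.
For $f|_{\partial\sigma}$ they all vanish, so $f|_{\partial\sigma}$ extends
to a map $\sigma\to\R^d\setminus Y$.

Do this for every $d$-face, and extend the result to a map
$g:\Delta\to\R^d$. Then $g(\sigma)\cap X\subseteq W_f(\sigma)$ whenever
$\dim\sigma\le d$. As $f$ is generic, each Tverberg partition for $g$ is
therefore a winding partition for $f$, which proves the reverse inequality.
\end{proof}

Whether $\TT(2,q)$ implies $\WN(2,q)$ for every $q$ was left open in
\cite{SZ}, and our argument does not decide it.

\end{document}
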